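\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{De}{Definition}[section]
\newtheorem{Th}[De]{Theorem}
\newtheorem{Le}[De]{Lemma}
\newtheorem{Co}[De]{Corollary}
\newtheorem{Rem}[De]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\xto}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Exterior cohomology of groups from a filtration of the standard complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Pirashvili's theorem on the spectral sequence which links the exterior and the classical cohomology of a group. We filter the standard cochain complex by the number of distinct entries of a tuple. The alternating cochains are then exactly the bottom row, and a single short induction gives both the vanishing columns and the columns attached to primes. The same argument identifies the obstruction to having an alternating representative, in the first degree where one can occur, with restriction to subgroups of prime order.
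\end{abstract}

\maketitle

\section{Introduction}

Fix a group $G$ and a $G$-module $M$. The alternating cochains form a subcomplex of the standard complex of $G$. Its cohomology is Zarelua's \emph{exterior cohomology} \cite{zarelua}, a close relative of Staic's symmetric cohomology \cite{staic}. The inclusion of complexes gives homomorphisms
$$\beta^n:H^n_\la(G,M)\to H^n(G,M),\qquad n\geq 0.$$
The main theorem of Pirashvili's paper \cite[Theorem 4.2]{pir} realises them as the edge homomorphisms of a spectral sequence, and describes its first page in terms of the torsion of $G$.

The proof in \cite{pir} first shows that the exterior powers of $\Z[G]$ form a non-projective resolution of $\Z$. It maps this resolution into an injective resolution of $M$ and compares the two hypercohomology spectral sequences. It then computes $\Ext^*_{\Z[G]}(\Lambda^{p+1}\Z[G],M)$ by resolving the non-free summands, with a separate sign computation for the prime $2$. In geometric language this is the equivariant spectral sequence \cite[VII.7]{brown} of the simplex with vertex set $G$. The later papers \cite{bns,pp} rely on the theorem or on this argument, and we know of no other proof.

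Our purpose is to prove the whole theorem inside the standard complex. Let $F^p$ consist of the cochains which vanish on all tuples with at most $p$ distinct entries. The spectral sequence of this filtration converges to $H^*(G,M)$ by construction. Its bottom row is the subcomplex of alternating cochains, so the edge map is $\beta$. Everything asserted about the other rows comes from one induction, Lemma \ref{key}, which gives for every prime $\ell$ the formula
$$E_1^{\ell-1,q}\cong\prod_{C\subset G,\ |C|=\ell}H^{q+\ell-1}(C,M),\qquad q>0.$$
The two cases $\ell=2$ and $\ell>2$ of \cite{pir} differ only in the parity of $\ell-1$. The proof needs no exterior resolution, injective modules, hypercohomology, induced modules or orientation characters. We quote only the spectral sequence of a filtered complex and, in the very last step, the periodicity of the cohomology of a cyclic group.

Some ingredients are old. Splitting the subsets of $G$ into orbits, and the count in Lemma \ref{stab}, come from \cite{pir}. The filtration corresponds to the skeleta of the nerve of $G$ regarded as a symmetric simplicial set, as studied by Hackney and Molinier \cite{hm}. For the trivial group, Lemma \ref{key} is a form of Eilenberg's comparison of ordered and oriented chains \cite{eil}. It also amounts, after normalising and dualising, to the known acyclicity of the surjection complexes \cite{ms,bf}; see \cite{bm} for the different sign conventions. None of these results is assumed below.

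Section 2 fixes the notation and states the two quoted facts. Section 3 studies the filtration. Section 4 proves Theorem \ref{main}, derives a corollary, and checks that our spectral sequence is the one of \cite{pir} from the first page on.

\section{Preliminaries}

\subsection{Classical cohomology}
Let $\Gamma$ be a subgroup of $G$ and let $X\subset G$ be a nonempty subset with $\Gamma X=X$. We write $K^n_\Gamma(X)$ for the group of functions $f:X^{n+1}\to M$ such that $f(gx)=gf(x)$ for all $g\in\Gamma$ and $x\in X^{n+1}$. These groups form a complex, with
$$\partial f(x_0,\dots,x_{n+1})=\sum_{i=0}^{n+1}(-1)^if(x_0,\dots,\widehat{x_i},\dots,x_{n+1}).$$
For $X=\Gamma$ this is the standard complex $K^*(\Gamma,M)$, whose cohomology is $H^*(\Gamma,M)$. For the trivial subgroup one has
\begin{equation}\label{cone}
H^n(K_1^*(X))=0,\qquad n>0.
\end{equation}
Indeed, if $f$ is a cocycle and $a\in X$, the equation $\partial f(a,x_0,\dots,x_n)=0$ says that $f$ is the coboundary of $f(a,-,\dots,-)$.

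If $C$ is a finite cyclic group, then \cite[Theorem 6.2.2]{weibel}
\begin{equation}\label{period}
H^{n+2}(C,M)\cong H^n(C,M),\qquad n>0.
\end{equation}

\subsection{Exterior cohomology}
A cochain is \emph{alternating} if it vanishes on every tuple with a repeated entry and changes sign when two neighbouring entries are exchanged. The alternating cochains form the subcomplex
$$K^*_\la(G,M)=\Hom_G(\Lambda^{*+1}\Z[G],M)\subset K^*(G,M).$$
By definition, $H^*_\la(G,M)$ is its cohomology and $\beta^*$ is induced by the inclusion.

\subsection{Filtered complexes}\label{ss}
Let $K=F^0\supset F^1\supset\cdots$ be subcomplexes of a cochain complex $K$ in nonnegative degrees, with $F^{n+1}K^n=0$ for all $n$. There is a convergent first quadrant spectral sequence
$$E_1^{pq}=H^{p+q}(F^p/F^{p+1})\Longrightarrow H^{p+q}(K),$$
whose differentials are induced by $\partial$ \cite[5.4.1 and 5.5.1]{weibel}. The complex $F^p/F^{p+1}$ is zero below degree $p$ and equals $F^pK^p$ in degree $p$. Therefore
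\begin{equation}\label{row}
E_1^{p0}=\{f\in F^pK^p\mid \partial f\in F^{p+1}K^{p+1}\},
\end{equation}
and $(E_1^{*0},d_1)$ is a subcomplex of $K$. The edge homomorphism $E_2^{p0}\to H^p(K)$ takes the class of a cocycle to its class in $K$, that is, it is induced by the inclusion of this subcomplex.

\section{The filtration by supports}

The \emph{support} of a tuple is the set of its entries.

\begin{De}
For $p\geq0$, let $F^pK^n_\Gamma(X)$ be the group of those $f\in K^n_\Gamma(X)$ which vanish on all tuples whose support has at most $p$ elements.
\end{De}

Deleting an entry cannot enlarge the support, so each $F^p$ is a subcomplex. Clearly $F^0$ is the whole complex and $F^{n+1}K^n_\Gamma(X)=0$. Thus Section \ref{ss} applies.

\subsection{The bottom row}

\begin{Le}\label{bottom}
For the filtered complex $K^*(G,M)$ one has $E_1^{p0}=K^p_\la(G,M)$.
\end{Le}

\begin{proof}
By (\ref{row}), a $p$-cochain $f$ lies in $E_1^{p0}$ exactly when both $f$ and $\partial f$ vanish on all tuples with a repeated entry. This holds if $f$ is alternating, since then so is $\partial f$. Conversely, let $f\in E_1^{p0}$ and let $(u,a,b,v)\in G^{p+1}$, where $a,b\in G$ and $u,v$ are possibly empty strings. All faces of $(u,a,b,a,v)$ contain both displayed copies of $a$, except for two faces, which occur with the same sign. Hence
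$$0=\partial f(u,a,b,a,v)=\pm\big(f(u,b,a,v)+f(u,a,b,v)\big),$$
and $f$ is alternating.
\end{proof}

\subsection{The columns}
For $S\subset X$ put $\Gamma_S=\{g\in\Gamma\mid gS=S\}$.

\begin{Le}\label{orbits}
Restriction of cochains gives an isomorphism of complexes
$$F^pK^*_\Gamma(X)/F^{p+1}K^*_\Gamma(X)\cong\prod_S F^pK^*_{\Gamma_S}(S),$$
where $S$ runs over any set of representatives of the $\Gamma$-orbits of $(p+1)$-element subsets of $X$.
\end{Le}

\begin{proof}
Restriction commutes with $\partial$. A tuple whose support has $p+1$ elements can be written as $gx$, where $g\in\Gamma$ and the support of $x$ is one of the representatives $S$. Here $S$ and the coset $g\Gamma_S$ are unique. So the kernel of restriction on $F^p$ is $F^{p+1}$. A family $(f_S)$ is the restriction of the cochain given by $f(gx)=gf_S(x)$ on these tuples and by zero on all others.
\end{proof}

The next lemma is the heart of the proof.

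\begin{Le}\label{key}
Suppose that $|X|=p+1$ and that $\Gamma_S=1$ for every nonempty proper subset $S$ of $X$. Then the inclusion induces isomorphisms
$$H^n(F^pK^*_\Gamma(X))\cong H^n(K^*_\Gamma(X)),\qquad n>p.$$
In particular, $H^n(F^pK^*_1(X))=0$ for $n>p$.
\end{Le}

\begin{proof}
For each $p$, the second claim follows from the first by (\ref{cone}). We prove the first by induction on $p$, the case $p=0$ being trivial. Write $F^j=F^jK^*_\Gamma(X)$ and let $0\leq j<p<n$. By Lemma \ref{orbits}, $F^j/F^{j+1}$ is a product of complexes $F^jK_1^*(S)$ with $|S|=j+1$. By induction it has no cohomology above degree $j$. So the outer terms of the exact sequence
$$H^{n-1}(F^j/F^{j+1})\to H^n(F^{j+1})\to H^n(F^j)\to H^n(F^j/F^{j+1})$$
vanish, and $H^n(F^p)\cong H^n(F^{p-1})\cong\cdots\cong H^n(F^0)$.
\end{proof}

\section{Comparison of exterior and classical cohomology}

It remains to see which stabilisers occur; compare \cite[Lemma 4.1]{pir}.

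\begin{Le}\label{stab}
Let $S$ be a nonempty finite subset of $G$. Then $|G_S|$ divides $|S|$. If $|S|$ is prime and $G_S\neq1$, the orbit of $S$ contains exactly one subgroup of $G$. The stabiliser of a subgroup $C$ is $C$.
\end{Le}

\begin{proof}
The set $S$ is a union of cosets $G_Ss$, which proves the first claim. If $|S|$ is prime and $G_S\neq1$, there is only one coset, and $s^{-1}S=s^{-1}G_Ss$ is a subgroup. Finally, if $C$ and $gC$ are both subgroups, then $1\in gC$, so $g\in C$ and $gC=C$. This gives both the uniqueness and $G_C=C$.
\end{proof}

We can now prove \cite[Theorem 4.2]{pir}.

\begin{Th}\label{main}
Let $G$ be any group and $M$ any $G$-module. The filtration $F^*$ of $K^*(G,M)$ defines a first quadrant spectral sequence
$$E_1^{pq}\Longrightarrow H^{p+q}(G,M)$$
for which the following hold.
\begin{itemize}
\item[(i)] For all $p\geq0$ one has $E_2^{p0}=H^p_\la(G,M)$, and the edge homomorphism $E_2^{p0}\to H^p(G,M)$ equals $\beta^p$.
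\item[(ii)] $E_1^{0q}=0$ for $q>0$.
\item[(iii)] $E_1^{pq}=0$ for $p,q>0$, provided that $x=1$ is the only solution of $x^{p+1}=1$ in $G$.
\item[(iv)] For a prime $\ell$ and $q>0$,
$$E_1^{\ell-1,q}\cong\prod_{C}H^{q+\ell-1}(C,M)\cong
\begin{cases}\prod_C H^{q+1}(C,M),&\ell=2,\\[2pt] \prod_C H^{q}(C,M),&\ell>2,\end{cases}$$
where $C$ runs over all subgroups of $G$ of order $\ell$, each acting on $M$ by restriction.
\end{itemize}
\end{Th}

\begin{proof}
Section \ref{ss} and Lemma \ref{bottom} give the spectral sequence and (i). Now let $q>0$. By Lemma \ref{orbits},
\begin{equation}\label{e1}
E_1^{pq}\cong\prod_S H^{p+q}(F^pK^*_{G_S}(S)),
\end{equation}
where $S$ runs over representatives of the orbits of $(p+1)$-element subsets of $G$. By Lemma \ref{key}, the factors with $G_S=1$ are zero.

Every $x\in G_S$ satisfies $x^{p+1}=1$, by Lemma \ref{stab}. So in cases (ii) and (iii) all the $G_S$ are trivial, and $E_1^{pq}=0$.

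Let $p+1=\ell$ be prime. By Lemma \ref{stab}, we may take the subgroups $C$ of order $\ell$ as the representatives of the orbits with nontrivial stabiliser, and $G_C=C$. A nontrivial element of $C$ generates $C$, so it preserves no nonempty proper subset of $C$. Hence Lemma \ref{key} applies with $\Gamma=X=C$, and the factor of (\ref{e1}) indexed by $C$ is
$$H^{p+q}(K^*_C(C))=H^{q+\ell-1}(C,M).$$
This is the first isomorphism in (iv). The second is an equality for $\ell=2$, and follows from (\ref{period}) for odd $\ell$, because $\ell-1$ is then even.
\end{proof}

The first isomorphism in (iv) is induced by restriction of cochains. This identifies the middle map in the exact sequence below. Part (i) of the corollary, and the sequence for $\ell=2,3$, are in \cite[Corollary 4.4]{pir}. The bijectivity and injectivity statements for general $\ell$ are recorded in \cite{pp}.

\begin{Co}\label{cor}
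\begin{itemize}
\item[(i)] If $G$ is torsion free, every $\beta^n$ is bijective.
\item[(ii)] Let $\ell$ be a prime such that $G$ has no element of prime order less than $\ell$. Then $\beta^n$ is bijective for $n<\ell$, and there is an exact sequence
\begin{multline*}
0\to H^\ell_\la(G,M)\xto{\beta^\ell}H^\ell(G,M)\xto{\res}\prod_{|C|=\ell}H^\ell(C,M)\\
\to H^{\ell+1}_\la(G,M)\xto{\beta^{\ell+1}}H^{\ell+1}(G,M).
\end{multline*}
\end{itemize}
\end{Co}

\begin{proof}
In case (i) only the bottom row is nonzero. In case (ii), the only term with $q>0$ and $p+q\leq\ell$ that can be nonzero is $E_1^{\ell-1,1}$. The differential $d_1:E_1^{\ell-1,1}\to E_1^{\ell,1}$ vanishes. Indeed, for $\ell=2$ its source is killed by $2$ and its target by $3$. For odd $\ell$ its target is zero, because all prime factors of $\ell+1$ are less than $\ell$. So $\beta^n$ is bijective for $n<\ell$, and we have the exact sequence
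$$0\to E_2^{\ell,0}\to H^\ell(G,M)\to E_1^{\ell-1,1}\xto{d_2}E_2^{\ell+1,0}\to H^{\ell+1}(G,M).$$
Each class in $H^\ell(G,M)$ is represented by a cocycle $f\in F^{\ell-1}$, and goes to the class of $f$ modulo $F^\ell$. Under Theorem \ref{main}(iv), this is the family of classes of the restrictions of $f$ to the subgroups $C$.
\end{proof}

\noindent{\bf Example}. For finite $G$ one has $H^2(G,\Z)=\Hom(G,\mathbb{Q}/\Z)$. Taking $\ell=2$, we find that $H^2_\la(G,\Z)$ is the group of characters of $G$ which are trivial on every involution.

\medskip

We finish with a comparison which is not needed for Theorem \ref{main}.

\begin{Rem}
From $E_1$ on, our spectral sequence is isomorphic to that of \cite{pir}. In particular, $E_1^{pq}\cong\Ext^q_{\Z[G]}(\Lambda^{p+1}\Z[G],M)$ for all $p$ and $q$.
\end{Rem}

\begin{proof}
Let $M\to I^*$ be an injective resolution. The spectral sequence of \cite{pir} comes from the double complex $K^*_\la(G,I^*)$, filtered by the first degree. This is the filtration induced by $F^*$, so we have filtered maps
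$$K^*(G,M)\to\Tot K^*(G,I^*)\leftarrow\Tot K^*_\la(G,I^*).$$
It suffices to show that both are quasi-isomorphisms on $F^p/F^{p+1}$. Put $Q^*(N)=F^pK^*(G,N)/F^{p+1}K^*(G,N)$. As $G$ acts freely on tuples, each functor $Q^n$ is exact, which settles the first map.

For the second we need, for injective $I$, that $H^p(Q^*(I))=K^p_\la(G,I)$ and that $H^n(Q^*(I))=0$ for $n>p$. The former is Lemma \ref{bottom}. For the latter, note that $I$ is a direct summand of the coinduced module $\Map(G,I)$. Evaluation at $1$ identifies the filtered complex $K^*(G,\Map(G,I))$ with $K^*_1(G)$, taken with coefficients in $I$. Now apply Lemmas \ref{orbits} and \ref{key} with $\Gamma=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bns} V. G. Bardakov, M. V. Neshchadim and M. Singh. Exterior and symmetric (co)homology of groups. arXiv:1810.07401.

\bibitem{bf} C. Berger and B. Fresse. Combinatorial operad actions on cochains. Math. Proc. Cambridge Philos. Soc. 137 (2004), 135--174.

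\bibitem{brown} K. S. Brown. Cohomology of groups. Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{bm} G. Brumfiel and J. Morgan. Explicit acyclic models and (co)chain operations. arXiv:2310.03729.

\bibitem{eil} S. Eilenberg. Singular homology theory. Ann. of Math. 45 (1944), 407--447.

\bibitem{hm} P. Hackney and R. Molinier. Dimension and partial groups. arXiv:2406.19854.

\bibitem{ms} J. E. McClure and J. H. Smith. Multivariable cochain operations and little $n$-cubes. J. Amer. Math. Soc. 16 (2003), 681--704.

\bibitem{pir} M. Pirashvili. Symmetric cohomology of groups. J. Algebra 509 (2018), 397--418. arXiv:1706.01367.

\bibitem{pp} M. Pirashvili and T. Pirashvili. Symmetric cohomology of groups and Poincar\'e duality. arXiv:2111.03888.

\bibitem{staic} M. D. Staic. From 3-algebras to $\Delta$-groups and symmetric cohomology. J. Algebra 322 (2009), 1360--1378.

\bibitem{weibel} C. A. Weibel. An introduction to homological algebra. Cambridge University Press, 1994.

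\bibitem{zarelua} A. V. Zarelua. Exterior homology and cohomology of finite groups. Proc. Steklov Inst. Math. 225 (1999).

\end{thebibliography}

\end{document}
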